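\documentclass[12pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{obs}[thm]{Observation}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\OP}{\mathbb{OP}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[Gaps in characteristic classes]{Gaps in characteristic classes: rational projective spaces and circle actions with few fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed $\Spinc$ manifold with singly generated rational cohomology and odd Euler characteristic has the rational cohomology of $\CP^m$, $\HP^m$ or $\OP^2$. For a closed almost complex manifold with singly generated rational cohomology, we prove that the generator has degree $2$ or $4$, unless the manifold is a rational $6$-sphere. The same estimates, combined with localization, show that an almost complex circle action with four fixed points has dimension at most $12$, and that one with five fixed points has dimension $4$ or $8$. Both statements are sharp.
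\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
A closed smooth manifold $M$ is a \emph{rational projective space} if
\begin{equation}\label{eq:ring}
H^*(M;\Q)\simeq\Q[\xi]/(\xi^{m+1}),\qquad \deg\xi=2d,\quad m\geq 1.
\end{equation}
With integer coefficients and $m\geq2$, the theorems of Adams \cite{Ad} and Toda \cite{To} leave only the rings of $\CP^m$, $\HP^m$ and $\OP^2$. With rational coefficients there are many more. Su \cite{Su1} found a rational projective plane in dimension $32$, and Kennard and Su \cite{KS} found others in dimensions $128$ and $256$. Fowler and Su \cite{FS} constructed rational octonionic projective spaces ($d=4$) for all odd $m$ and raised the existence problem for even $m$. Examples with even $m>2$ appear in \cite{KS}.

In the presence of a spin or an almost complex structure, the answer is known for spheres and planes:
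\begin{enumerate}[(i)]
\item an almost complex rational sphere has dimension $2$ or $6$, by Albanese and Milivojevi\'c \cite{AM};
\item a spin rational projective plane has dimension $8$ or $16$, by Kennard and Su \cite{KS};
\item an almost complex rational projective plane has dimension $4$, by Hu \cite{Hu} and Su \cite{Su2}.
\end{enumerate}

Circle actions pose a parallel problem. Kosniowski \cite{Ko} conjectured a linear lower bound for the number $k\geq1$ of isolated fixed points. For almost complex manifolds of dimension $2n$, the proposed bound reads
\begin{equation}\label{eq:kos}
k\geq\lfloor n/2\rfloor+1 .
\end{equation}
In positive dimension a single fixed point is impossible, two fixed points occur only in dimensions $2$ and $6$ \cite{Ko}, and three only in dimension $4$ \cite{Ja1}. Hence \eqref{eq:kos} holds up to dimension $14$. Jang \cite{Ja2} classified the weights of actions with four fixed points in dimensions at most $6$.

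In both problems the characteristic classes of $M$ are confined to few degrees. We show that such gaps force the Euler characteristic and the signature to be highly divisible. This allows us to treat every height $m$ in the first problem, and four and five fixed points in the second.

\subsection{General notations}
Manifolds are smooth, closed, oriented and of positive dimension $2n$. We write $\chi$ and $\sigma$ for the Euler characteristic and the signature, so $\chi\equiv\sigma \pmod 2$. Characteristic classes have rational coefficients. Outside the introduction, a class in $H^{2j}$ is said to have \emph{degree} $j$. A circle action on an almost complex manifold is assumed to preserve the structure.

We denote by $v_p$ the $p$-adic valuation. For $r\geq1$, Legendre's formula gives
\begin{equation}\label{eq:legendre}
v_p(r!)\leq\frac{r-1}{p-1},\qquad v_2(r!)\geq r-\log_2(r+1).
\end{equation}

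\subsection{Rational projective spaces}
\begin{thm}\label{thm:proj}
Let $M$ satisfy \eqref{eq:ring}.
\begin{enumerate}[(a)]
\item If $M$ is $\Spinc$ and $m$ is even, then $d\leq2$ or $(d,m)=(4,2)$.
\item If $M$ is almost complex, then $d\leq 2$ or $(d,m)=(3,1)$.
\end{enumerate}
\end{thm}

Nothing is assumed about torsion or the fundamental group. Every pair $(d,m)$ allowed by (a) is realized by $\CP^m$, $\HP^m$ or $\OP^2$, so (a) is a complete classification. In particular, a rational octonionic projective space of even height $m>2$ is never spin. The exception in (b) is realized by $S^6$.

\subsection{Four and five fixed points}
\begin{thm}\label{thm:fixed}
Let $M$ be almost complex. Suppose either that $M$ has a circle action with exactly $k$ fixed points, or that $H^*(M;\Q)$ has dimension $k$ and vanishes in odd degrees.
\begin{enumerate}[(a)]
\item If $k=4$, then $\dim M\leq12$.
\item If $k=5$, then $\dim M$ is $4$ or $8$.
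\end{enumerate}
\end{thm}

Dimension $12$ in (a) is attained by $S^6\times S^6$. The dimensions in (b) are attained by the toric blow-up of $\CP^2$ in two points and by $\CP^4$. A counterexample to \eqref{eq:kos} with $n\leq11$ would have $k\leq5$. Together with the known cases $k\leq3$, Theorem \ref{thm:fixed} therefore gives the following.

\begin{cor}
The bound \eqref{eq:kos} holds for almost complex manifolds of dimension at most $22$.
\end{cor}

\begin{rmk}
We do not prove \eqref{eq:kos} for $k\geq6$. We also do not determine which $m$ occur in Theorem \ref{thm:proj}(b) when $d=2$. Milivojevi\'c \cite{Mi} showed that $m=3$ does.
\end{rmk}

\subsection{Divisibility}
Theorem \ref{thm:proj} is a consequence of the following statement, which involves only characteristic classes.

\begin{thm}\label{thm:div}
Let $\dim M=2n$, where $n=dm$ and $d\geq3$.
\begin{enumerate}[(a)]
\item Suppose $M$ is almost complex and $c_i=0$ whenever $d\nmid i$. Then
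\begin{align*}
v_2(\chi)&\geq 1+2m/5 &&\text{if $d=3$ and $m\geq2$},\\
v_3(\chi)&\geq (m+2)/4 &&\text{if $d=4$},\\
v_2(\chi)&\geq m+2 &&\text{if $d\geq5$}.
\end{align*}
\item Suppose $M$ is $\Spinc$, $d$ is even, and $p_i=0$ whenever $d\nmid 2i$. If $d\geq6$, then
\[
v_2(\sigma)\geq2m+2.
\]
If $d=4$, $\sigma$ is odd, and $p_2^2,p_4$ are linearly dependent, then $\dim M=16$.
\end{enumerate}
\end{thm}

The powers of $\OP^2$ show that linear dependence cannot be omitted from the last assertion.

Our starting point is the method of Adams and Atiyah \cite{AA}, in which Adams operations are used to remove the low components of a Chern character. Hubbuck \cite{Hub} developed it for truncated polynomial algebras without torsion. Here the index theorem takes the place of the assumption on torsion, and the estimates are applied to the logarithms of the total Chern class and of the $L$-class.

\subsection{Structure of the paper}
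In Section \ref{sec:leading}, we define the lattice of leading terms and bound the denominators of the Chern character. In Section \ref{sec:div}, we prove Theorems \ref{thm:div} and \ref{thm:proj}. In Section \ref{sec:fixed}, we apply localization and prove Theorem \ref{thm:fixed}.

\section{Leading terms and their denominators}\label{sec:leading}
In this section we isolate the properties of $K$-theory that we need. We then derive the two denominator estimates, Lemmas \ref{lem:elim} and \ref{lem:four}.

\subsection{Integral structures}
Let $A=\bigoplus_{j=0}^nA^j$ be a commutative graded $\Q$-algebra, with a linear form $\int:A\to\Q$ which vanishes in degrees less than $n$. We write $x_j$ for the components of $x\in A$, and set $\psi^ax=\sum_ja^jx_j$.

\begin{defn}
An \emph{integral structure} on $A$ is a subring $K\subset A$ such that
\begin{enumerate}[(a)]
\item $\psi^aK\subset K$ for every integer $a\neq0$;
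\item $\psi^2x-x^2\in2K$ for every $x\in K$;
\item there is $t\in1+A^{>0}$ with $\int xt\in\Z$ for every $x\in K$.
\end{enumerate}
\end{defn}

\begin{ex}\label{ex:spin}
Let $M$ be $\Spinc$, with determinant class $c$. Take $A^j=H^{2j}(M;\Q)$ and $K=\ch K^0(M)$. Condition (b) follows from the identity $x^2-\psi^2x=2\lambda^2x$. Condition (c) holds with $t=e^{c/2}\widehat A(M)$, by the index theorem.
\end{ex}

\begin{ex}\label{ex:chern}
Let $M$ be almost complex. Its \emph{Chern algebra} is
\[
A=\Q[c_1,\ldots,c_n]\Big/\Big\{f\ \Big|\ \int_Mfg=0\text{ for all }g\in\Q[c_1,\ldots,c_n]\Big\}.
\]
Let $K$ consist of the Chern characters of the virtual bundles associated to $TM$ by virtual representations of $U(n)$. This is an integral structure, with $t$ the Todd class. By construction, $A^j$ and $A^{n-j}$ are dual.
\end{ex}

\begin{defn}
Fix a prime $p$ and put $K_{(p)}=K\otimes\Z_{(p)}$. The module of \emph{leading terms} of degree $j$ is
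\[
\Lambda^j=\{x_j\mid x\in K_{(p)},\ x_i=0\text{ for }i<j\},\qquad \Lambda=\bigoplus_j\Lambda^j .
\]
For $z\in A$, let $\ord_p(z)$ be the supremum of the integers $s$ for which $z\in p^s\Lambda$.
\end{defn}

\begin{obs}\label{obs:basic}
$\Lambda$ is a ring, and $v_p(\int z)\geq\ord_p(z)$. In Examples \ref{ex:spin} and \ref{ex:chern}, the Pontryagin classes of $M$ belong to $\Lambda$, and so do the Chern classes when $M$ is almost complex.
\end{obs}
\begin{proof}
Leading terms multiply. If $x\in K_{(p)}$ has no component below degree $n$, then $\int x_n=\int xt\in\Z_{(p)}$. Finally, for a complex bundle $E$ of rank $r$, the Chern character of $\gamma^j(E-r)$ is $c_j(E)$ plus terms of higher degree.
\end{proof}

\begin{rmk}
When $M$ has torsion, a leading term need not be an integral cohomology class. It is condition (c) which makes the top leading terms integrate to integers. This is the only use we make of the $\Spinc$ structure.
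\end{rmk}

By \eqref{eq:legendre}, for $r\geq1$ we have
\begin{equation}\label{eq:exp}
\ord_p(z)\geq g\quad\Longrightarrow\quad\ord_p\Big(\frac{z^r}{r!}\Big)\geq rg-\frac{r-1}{p-1}.
\end{equation}
In particular, $\exp(z)\in1+p\Lambda$ whenever $z\in p\Lambda$ has no constant term.

\subsection{Removing the lower components}
For $r\geq1$ and an odd prime $p$, set
\[
\nu_2(r)=\begin{cases}1,&r\text{ odd},\\2+v_2(r),&r\text{ even},\end{cases}
\qquad
\nu_p(r)=\begin{cases}0,&p-1\nmid r,\\1+v_p(r),&p-1\mid r.\end{cases}
\]
Thus $\nu_p(r)=v_p(b^r-1)$, where $b=3$ for $p=2$, and $b$ is a primitive root modulo $p^2$ for odd $p$.

\begin{lem}\label{lem:elim}
Let $x\in K$ satisfy $x_0=0$. Let $S\subset\{1,\ldots,j-1\}$ contain every $i<j$ with $x_i\neq0$. Then
\[
\ord_p(x_j)\geq-\sum_{i\in S}\min\{i,\nu_p(j-i)\}.
\]
\end{lem}
\begin{proof}
For nonzero integers $a_i$, the element $\prod_{i\in S}(\psi^{a_i}-a_i^i)\,x$ of $K$ vanishes below degree $j$. Its component of degree $j$ is $\prod_{i\in S}(a_i^j-a_i^i)\,x_j$. The factor indexed by $i$ has valuation $i$ if $a_i=p$, and valuation $\nu_p(j-i)$ if $a_i=b$.
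\end{proof}

When all degrees are multiples of $4$, Lemma \ref{lem:elim} is too weak at the prime $2$. We improve it by interpolating at odd and even integers simultaneously. The choice of nodes follows the principle of Bhargava's $p$-orderings \cite{Bh}.

\begin{lem}\label{lem:four}
Let $x\in K$ have nonzero components only in degrees $4,8,12,\ldots$ Then
\[
\ord_2(x_{12})\geq-4,\qquad \ord_2(x_{4j})\geq-\tfrac{10}{3}(j-1)\quad\text{for }j\geq4.
\]
\end{lem}
\begin{proof}
For $j\geq3$ put $s=\lfloor(j+1)/3\rfloor$ and $r=j-s$. Consider the set of $j+1$ integers
\[
N=\{0\}\cup\{3^i\mid0\leq i<r\}\cup\{2\cdot3^i\mid0\leq i<s\},
\]
and let $D_a=\prod_{a'\in N\setminus\{a\}}(a^4-a'^4)$. By Lagrange interpolation, $\sum_{a\in N}a^{4l}/D_a$ equals $0$ for $1\leq l<j$ and $1$ for $l=j$. Hence
\[
\sum_{a\in N\setminus\{0\}}\frac{\psi^ax}{D_a}=x_{4j}+\text{terms of higher degree},
\]
and $\ord_2(x_{4j})\geq-\max_{a\neq0}v_2(D_a)$.

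We have $v_2(81^i-81^l)=4+v_2(i-l)$. For $0\leq i<r$, we also have
\[
\sum_{0\leq l<r,\ l\neq i}v_2(i-l)=v_2\big(i!\,(r-1-i)!\big)\leq r-1,
\]
and similarly with $s$ in place of $r$. It follows that $v_2(D_a)\leq5(r-1)$ for odd $a$, and $v_2(D_a)\leq4+9(s-1)$ for even $a\neq0$. Now $r\leq(2j+1)/3$ and $s\leq(j+1)/3$, so both bounds are at most $\frac{10}3(j-1)$ when $j\geq4$. For $j=3$ the fourth powers of the nodes are $0,1,81,16$, and every $D_a$ has valuation $4$.
\end{proof}

\subsection{Logarithms of characteristic classes}
For an almost complex manifold, put $x=\ch(TM)-n$. Newton's identities give
\begin{equation}\label{eq:kappa}
c(M)=\prod_{j\geq1}\exp(\kappa_j),\qquad\kappa_j=(-1)^{j-1}(j-1)!\,x_j .
\end{equation}
Thus $\chi=\int c(M)$ is the sum of the integrals of the monomials $\prod_j\kappa_j^{r_j}/r_j!$ of degree $n$. With $S$ as in Lemma \ref{lem:elim},
\begin{equation}\label{eq:gain}
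\ord_p(\kappa_j)\geq v_p((j-1)!)-\sum_{i\in S}\min\{i,\nu_p(j-i)\}.
\end{equation}
The numbers $j-i$ are distinct factors of $(j-1)!$. Once they are removed, at least $\lfloor (j-1)/2\rfloor-|S|$ even factors remain. Since $\nu_2(r)\leq2+v_2(r)$, we get
\begin{equation}\label{eq:crude}
\ord_2(\kappa_j)\geq\Big\lfloor\frac{j-1}2\Big\rfloor-3|S|.
\end{equation}

For the signature we use instead $x=\ch(TM\otimes_{\mathbb R}\mathbb C)-2n$. The expansion of $\log(z/\tanh z)$ gives
\begin{equation}\label{eq:mu}
L(M)=\prod_{j\geq 2\text{ even}}\exp(\mu_j),\qquad\mu_j=2^j(2^{j-1}-1)\frac{B_j}{j}\,x_j .
\end{equation}
By the von Staudt--Clausen theorem, the Bernoulli number $B_j$ has $v_2(B_j)=-1$. So the coefficient of $x_j$ in $\mu_j$ has $2$-adic valuation $j-1-v_2(j)$.

\section{Divisibility and rational projective spaces}\label{sec:div}
In this section we prove Theorem \ref{thm:div} and deduce Theorem \ref{thm:proj}. The argument takes place in either of the algebras of Examples \ref{ex:spin} and \ref{ex:chern}. For an almost complex manifold it is therefore enough that the hypotheses of Theorem \ref{thm:div} hold in the Chern algebra. We will use this in Section \ref{sec:fixed}.

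\subsection{The Euler characteristic}
\begin{proof}[Proof of Theorem \ref{thm:div}(a)]
Only the classes $\kappa_{dj}$ can be nonzero. We bound the factors of a monomial $\prod_j\kappa_{dj}^{r_j}/r_j!$ with $\sum jr_j=m$, and then apply Observation \ref{obs:basic}.

Suppose $d\geq5$. By Lemma \ref{lem:elim},
\begin{equation}\label{eq:stable}
\ord_2(x_{dj})\geq-\sum_{r=1}^{j-1}\nu_2(dr)\geq-(j-1)(2+v_2(d))-v_2((j-1)!).
\end{equation}
As $d!^j\,j!$ divides $(dj)!$, we have
\[
v_2((dj-1)!)\geq j\,v_2(d!)+v_2((j-1)!)-v_2(d).
\]
Therefore
\[
\ord_2(\kappa_{dj})\geq j\big(v_2((d-1)!)-2\big)+2\geq j+2.
\]
By \eqref{eq:exp}, $\ord_2(\kappa_{dj}^r/r!)\geq jr+2$ for $r\geq1$. Hence $v_2(\chi)\geq m+2$.

Suppose $d=4$. We use the prime $3$, for which $\nu_3(4r)=1+v_3(r)$. The quotient $(4j-1)!/(j-1)!$ is a product of $3j$ consecutive integers, so it is divisible by $(3j)!$. By \eqref{eq:gain},
\[
\ord_3(\kappa_{4j})\geq v_3((3j)!)-(j-1)=1+v_3(j!)\geq1+\lfloor j/3\rfloor .
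\]
We have $\frac12+\lfloor j/3\rfloor\geq\frac j4$ for all $j\geq1$. So \eqref{eq:exp} gives $\ord_3(\kappa_{4j}^r/r!)\geq\frac{jr}4+\frac12$, and $v_3(\chi)\geq\frac m4+\frac12$.

Suppose $d=3$. The element $x+(-1)^j\psi^{-1}x$ has component $2x_{3j}$ in degree $3j$. Its lower components lie in the degrees $3j-6r$, where $1\leq r\leq s=\lfloor(j-1)/2\rfloor$. Lemma \ref{lem:elim} gives
\[
\ord_2(\kappa_{3j})\geq v_2((3j-1)!)-1-3s-v_2(s!).
\]
For $j=2,\ldots,7$ the right-hand side equals $2,3,4,3,7,7$. For $j\geq8$ it is at least $j+1-\log_2(3j)$, by \eqref{eq:legendre}. In all these cases it is at least $1+2j/5$, and so
\begin{equation}\label{eq:three}
\ord_2(\kappa_{3j}^r/r!)\geq1+2jr/5\qquad\text{for }j\geq2,\ r\geq1.
\end{equation}

It remains to treat $\kappa_3=2x_3$, where $x_3\in\Lambda$. The element $\frac12(\psi^2x-8x-x^2)$ of $K$ has leading term $28x_6-\frac12x_3^2$. Moreover $2x_6\in\Lambda$, as it is the leading term of $x+\psi^{-1}x$. Hence $x_3^2\in2\Lambda$, and
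\[
\ord_2(\kappa_3^r/r!)\geq r-v_2(r!)+\lfloor r/2\rfloor .
\]
This is at least $1+2r/5$ for $r\geq2$, and at least $2/5$ for $r=1$. When $m\geq2$, every monomial contains a factor other than the first power of $\kappa_3$. With \eqref{eq:three}, we obtain $v_2(\chi)\geq1+2m/5$.
\end{proof}

\subsection{The signature}
\begin{proof}[Proof of Theorem \ref{thm:div}(b)]
We work at the prime $2$, with $x$ and $\mu_j$ as in \eqref{eq:mu}. Only the components $x_{dj}$ can be nonzero.

Suppose $d\geq6$. The estimate \eqref{eq:stable} applies to $x$, and gives
\[
\ord_2(\mu_{dj})\geq j(d-2-v_2(d))+1-v_2(j!)\geq j(d-3-v_2(d))+2\geq2j+2 .
\]
By \eqref{eq:exp}, $\ord_2(\mu_{dj}^r/r!)\geq2jr+2$. The signature theorem yields $v_2(\sigma)\geq2m+2$.

Suppose $d=4$. Put
\[
y=x_4,\qquad w=240\,x_8,\qquad W=\psi^2x-16x=w+4080\,x_{12}+\cdots .
\]
Then $y,w\in\Lambda$. Up to units of $\Z_{(2)}$, we have $\mu_4=2y$ and $\mu_8=w$. By Lemma \ref{lem:four}, $\ord_2(\mu_{12})\geq5$, and for $j\geq4$
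\[
\ord_2(\mu_{4j})\geq4j-3-v_2(j)-\tfrac{10}3(j-1)=\tfrac13(2j+1)-v_2(j)\geq1 .
\]
Thus every factor of \eqref{eq:mu} other than $\exp(\mu_8)$ lies in the group $1+2\Lambda^{>0}$. The $L$-polynomials have odd denominators, so $L(M)\in\Lambda$ by Observation \ref{obs:basic}. It follows that
\[
\exp(\mu_8)\in\Lambda,\qquad L(M)\equiv\exp(\mu_8)\pmod{2\Lambda}.
\]
If $\sigma$ is odd, we conclude that $n=8q$ for some $q\geq1$, and that
\begin{equation}\label{eq:odd}
w^q/q!\notin2\Lambda .
\end{equation}
By \eqref{eq:exp}, this forces $w\notin2\Lambda$. Since $W-x^2\in2K$, we have $w-y^2\in2\Lambda$. So $y^2\notin2\Lambda$ as well.

The classes $y^2,w$ span the same space as $p_2^2,p_4$. If they are dependent, then $w=\alpha y^2$ with $\alpha$ a unit of $\Z_{(2)}$, because both lie in $\Lambda\setminus2\Lambda$. The element $W-\alpha x^2$ of $K_{(2)}$ then vanishes below degree $12$. Its leading term is
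\[
4080\,x_{12}-2\alpha\,x_4x_8=4080\,x_{12}-\frac{\alpha^2}{120}\,y^3 .
\]
By Lemma \ref{lem:four}, $4080\,x_{12}\in\Lambda$. Hence $y^3\in8\Lambda$, and
\[
\ord_2(w^q/q!)\geq3\lfloor2q/3\rfloor-(q-1)\geq q-1 .
\]
Comparing with \eqref{eq:odd}, we get $q=1$.
\end{proof}

\subsection{Singly generated cohomology}
\begin{proof}[Proof of Theorem \ref{thm:proj}]
(a) Since $m$ is even, the middle cohomology has rank one and $\sigma=\pm1$. The Pontryagin classes lie in degrees divisible by $d'=\operatorname{lcm}(2,d)$, and $d'$ divides $n=dm$. If $d=3$ or $d\geq5$, then $d'\geq6$, and Theorem \ref{thm:div}(b) makes $\sigma$ even. If $d=4$, then $H^{16}(M;\Q)$ has rank one. So $p_2^2$ and $p_4$ are dependent, and $m=2$.

(b) We have $\chi=m+1$, and apply Theorem \ref{thm:div}(a). The case $d\geq5$ is excluded by $2^{m+2}>m+1$. The case $d=3$, $m\geq2$ is excluded by $2^{1+2m/5}>m+1$.

Let $d=4$. Then $3$ divides $m+1$. If $m\geq3$, then $9$ divides $m+1$, so $m\geq8$. In that range $3^{(m+2)/4}>m+1$, a contradiction. Only $m=2$ remains. In this case $p_1=p_3=0$, $p_2=2c_4$ and $p_4=c_4^2+2c_8$. The signature theorem reads
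\[
14175\,\sigma=\int_M\big(381p_4-19p_2^2\big)=305\int_Mc_4^2+762\,\chi .
\]
Hence $5$ divides $\chi$, whereas $\chi=3$.
\end{proof}

\section{Circle actions with four and five fixed points}\label{sec:fixed}
Throughout this section, $A$ is the Chern algebra of $M$. We first show that the fixed points bound the dimension of $A$. We then apply the estimates of Section \ref{sec:leading} to the few degrees in which $A$ can be nonzero.

\subsection{Localization}
The following lemma is a form of the localization argument by which Pelayo and Tolman \cite{PT}, and Li and Liu \cite{LL}, deduce the vanishing of Chern numbers from a shortage of fixed points.

\begin{lem}\label{lem:rank}
Under either hypothesis of Theorem \ref{thm:fixed}, we have $\chi=k$ and $\dim A\leq k$.
\end{lem}
\begin{proof}
The algebra $A$ is a subquotient of $H^*(M;\Q)$, which settles the cohomological case.

Suppose the circle acts with $k$ fixed points. Then $\chi=k$. Let $u$ be the equivariant parameter. Let $R\subset\Q[u]^k$ be the $\Q[u]$-subalgebra generated by the restrictions of the equivariant Chern classes to the fixed points. It is free of rank at most $k$, so $R/uR$ is a graded quotient of $\Q[c_1,\ldots,c_n]$ of dimension at most $k$.

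Suppose a homogeneous polynomial $f$ maps to zero in $R/uR$. Then $f$ and $uf'$ agree at the fixed points, for some homogeneous $f'\in\Q[u,c_1,\ldots,c_n]$. For $g$ of degree $n-\deg f$, the localization formula \cite{AB,BV} gives
\[
\int_Mfg=u\int_Mf'g=0,
\]
since $f'g$ has degree $n-1$. Thus $A$ is a quotient of $R/uR$.
\end{proof}

We also need a classical congruence, used for circle actions by Godinho, Pelayo and Sabatini \cite{GPS}.

\begin{lem}\label{lem:LW}
Suppose $A^1=0$. If $n$ is even, then $n\chi\equiv0\pmod{24}$. If $n$ is odd, then $n\chi\equiv3\chi\pmod{48}$.
\end{lem}
\begin{proof}
Write the Hirzebruch genus as $\chi_y(M)=\sum_iN_i(-y)^i$. The $N_i$ are integers with $N_i=N_{n-i}$ and $\sum N_i=\chi$. The identity of Libgober and Wood \cite{LW}, which is an identity of Chern numbers, states that
\[
3\sum_i(n-2i)^2N_i=n\chi+2\int_Mc_1c_{n-1}.
\]
The last term vanishes. Pairing $i$ with $n-i$, we see that $\sum_i(n-2i)^2N_i$ is divisible by $8$ for even $n$, and is congruent to $\chi$ modulo $16$ for odd $n$.
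\end{proof}

\subsection{Four fixed points}
\begin{proof}[Proof of Theorem \ref{thm:fixed}(a)]
Suppose $n\geq7$. By Lemma \ref{lem:rank} and duality, $A$ is concentrated in degrees $0,d,e,n$, where $1\leq d\leq e$ and $d+e=n$. We will contradict $\chi=4$.

First let $A^1\neq0$. Then $(d,e)=(1,n-1)$ and
\[
c_n=\kappa_1\kappa_{n-1}+\kappa_n,\qquad\kappa_1\in\Lambda .
\]
For $n\geq9$, \eqref{eq:gain} gives
\[
\ord_2(\kappa_{n-1})\geq v_2(7!)-1=3,\qquad\ord_2(\kappa_n)\geq v_2(8!)-2=5,
\]
so $8$ divides $\chi$. For $n=7,8$, none of the differences $1,n-2,n-1$ is divisible by $4$. Then \eqref{eq:gain} gives $\ord_5(\kappa_{n-1})\geq1$ and $\ord_5(\kappa_n)\geq1$, so $5$ divides $\chi$.

Now let $A^1=0$. We may take $d\geq2$. By Lemma \ref{lem:LW}, $n\equiv0\pmod 6$ or $n\equiv3\pmod{12}$. Thus $n\in\{12,15,18\}$ or $n\geq24$. If $(d,e)=(4,8)$, then $3$ divides $\chi$ by Theorem \ref{thm:div}(a). We exclude this pair from now on.

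Since $\dim A\leq4$, we have $\kappa_d^4=0$. The monomials which can contribute to $c_n$ are the following, and we claim that each has $\ord_2\geq3$.
\begin{enumerate}[(i)]
\item \emph{The term $\kappa_n$.} For $n\geq24$ use \eqref{eq:crude} with $|S|\leq2$. For $n=12,15,18$, the number $v_2((n-1)!)$ equals $8,11,15$ respectively. The sum in \eqref{eq:gain} is at most $5,6,9$ respectively.
\item \emph{The terms $\kappa_d^2/2$ for $n=2d$, and $\kappa_d^3/6$ for $n=3d$.} Here $d\geq5$, so $\ord_2(\kappa_d)\geq3$.
\item \emph{The term $\kappa_d\kappa_e$ for $d<e$ and $e\geq9$.} If $d=2$, then $\ord_2(\kappa_d)\geq0$ and $\ord_2(\kappa_e)\geq7-2$. If $d\geq3$, then $\ord_2(\kappa_d)\geq1$. Moreover, the product $(e-1)!/(e-d)$ retains at least three of the factors $2,4,6,8$. So $\ord_2(\kappa_e)\geq4-2$.
\item \emph{The term $\kappa_d\kappa_e$ for $d<e\leq8$.} The pair $(d,e)$ is $(5,7)$ or $(7,8)$. In both cases $\ord_2(\kappa_d)\geq3$ and $\ord_2(\kappa_e)\geq1$.
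\end{enumerate}
Hence $8$ divides $\chi$, a contradiction.
\end{proof}

\subsection{Five fixed points}
\begin{proof}[Proof of Theorem \ref{thm:fixed}(b)]
As $\chi=5$ is odd, $n=2h$ is even and $\sigma$ is odd. Suppose $h\geq3$. By Lemma \ref{lem:rank} and duality, $A$ is concentrated in degrees $0,d,h,n-d,n$, for some $1\leq d<h$.

First let $A^1\neq0$, so that $d=1$. The Pontryagin classes have even degree. If $h$ is odd, they therefore lie in degree $n\geq6$. If $h$ is even, they lie in degrees divisible by $h$. Unless $h=4$, Theorem \ref{thm:div}(b) makes $\sigma$ even. For $h=4$, the positive degrees are $1,4,7,8$, and
\[
c_8=\kappa_1\kappa_7+\tfrac12\kappa_4^2+\kappa_8 .
\]
By \eqref{eq:gain}, each of $\kappa_4,\kappa_7,\kappa_8$ has $\ord_3\geq1$. So $3$ divides $\chi$, a contradiction.

Now let $A^1=0$. By Lemma \ref{lem:LW}, $24$ divides $n$. From \eqref{eq:crude} we get
\[
\ord_2(\kappa_h)\geq5-3,\qquad\ord_2(\kappa_n)\geq11-9,
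\]
and also $\ord_2(\kappa_{n-d})\geq1$ when $n-d\geq15$. If $n-d<15$, then $n=24$ and $d\in\{10,11\}$. In this case \eqref{eq:gain} gives $\ord_2(\kappa_{n-d})\geq10-7$.

Thus every factor of \eqref{eq:kappa} other than $\exp(\kappa_d)$ lies in $1+2\Lambda^{>0}$. Since $c(M)\in\Lambda$, it follows that
\[
c(M)\equiv\exp(\kappa_d)\pmod{2\Lambda}.
\]
As $\chi$ is odd, $n=rd$ for an integer $r$ with $\kappa_d^r/r!\notin2\Lambda$. The powers $1,\kappa_d,\ldots,\kappa_d^r$ are then nonzero and have distinct degrees, so $r\leq4$. Hence $d\geq6$ and $\kappa_d\in2\Lambda$. By \eqref{eq:exp}, $\kappa_d^r/r!\in2\Lambda$, a contradiction. Therefore $h\leq2$.
\end{proof}

\end{document}
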